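# Phase description of hyperbolic chaotic oscillators to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper derives a phase description of weakly forced chaotic oscillators with proved error bounds. For a phase-coherent hyperbolic oscillator with one unstable direction, we construct a one-dimensional noisy phase oscillator that reproduces the long-time frequency of almost every orbit to any prescribed order in the small parameter. The bound is uniform in the detuning, so it holds inside the Arnold tongue, outside it, and across its edge. For these oscillators, the description justifies the map-adjusted phase oscillator model at leading order, supplies the terms that it omits, and determines its error at the edge of the tongue. We also exhibit an oscillator for which averaging over the natural measure predicts a frequency plateau that is absent from the true dynamics.

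## I. Introduction

Self-sustained rhythms can adjust their frequency to a weak periodic signal. For limit cycles, phase reduction explains this effect: one equation for the phase difference gives both the mean frequency and the Arnold tongue [1]. Chaotic oscillators show a similar entrainment, known as chaotic phase synchronization (CPS) [2]. Their reduction is harder, because the non-phase variables never relax. They make the phase fluctuate, and their statistics respond to the forcing.

Early work on CPS used an analogy with noisy oscillators [3], unstable periodic orbits [4], and perturbations of flows with constant return time [5]. Imai, Suetani, and Aoyagi [6] included the response of the non-phase variables in their map-adjusted phase oscillator (MAPO). They freeze the phase difference, compute the natural measure of the return map, and average the phase velocity over that measure. They note that this averaging is not rigorous and that it loses accuracy near the edge of the tongue. Tönjes and Kori [7] later obtained a phase sensitivity function for hyperbolic oscillators by shadowing. Their theory is of first order in the forcing.

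The closest rigorous results concern fast–slow maps. They include averaging and large deviations [8–10] and the statistics of systems whose averaged drift has nondegenerate zeros [10,11]. De Simoi, Liverani, Poquet, and Volk [12] approximate the slow variable by a diffusion with the Green–Kubo coefficient, at leading order and for times far below the metastable scale. Several of these works let the fast map depend strongly on the slow variable, which weak forcing does not require. To our knowledge, none gives the infinite-time frequency beyond leading order, or a formula that stays accurate as the zeros of the drift merge.

Here we obtain such a formula. Let $\delta$ measure the forcing, the detuning, and the variation of the return time. For every $N$ we construct a drift $B$ and a diffusion coefficient $A$ such that the rescaled frequency difference $v$ of almost every orbit satisfies

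$$V[A,B-C\delta^N]-e^{-\kappa/\delta}\le v\le V[A,B+C\delta^N]+e^{-\kappa/\delta}.$$

The functional $V$ is the mean velocity of a noisy phase oscillator and is given by a quadrature. No assumption is made on the central Lyapunov exponent or on the multiplicity of the zeros of the drift.

The derivation uses three known ideas: Gibbs measures on unstable arcs [13], perturbed test functions [14], and the choice of a diffusion coefficient that matches all cumulants of the jumps, which Hänggi, Grabert, Talkner, and Thomas [15] introduced for master equations. The new step is to combine them into upper and lower bounds of arbitrary order for a deterministic oscillator.

## II. Stochastic Phase Description of Chaotic Dynamics

### A. The oscillator

We begin with a smooth system $\dot X=F(X)$ and a relatively compact open region $U$ of a surface of section. Suppose that every orbit starting in the closure of $U$ first returns after time $2\pi$, at a point of $U$. Let $P_0$ be the return map. We assume the following.

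**(H1)** The set $\Lambda=\bigcap_n P_0^n(U)$ is a topologically mixing hyperbolic attractor with one-dimensional unstable manifolds. It has a Markov partition whose rectangles meet local unstable manifolds in arcs.

Smale–Williams and Plykin attractors are examples [16]. We write $\mu$ for the natural (SRB) measure on $\Lambda$.

The perturbed system is

$$\dot X=F(X)+\delta\,q(X,\Omega t),\qquad \Omega=1-\frac{\delta\nu}{2\pi},\tag{1}$$

where $q$ is smooth and $2\pi$-periodic in its second argument. The term $q$ contains the forcing and may also contain an autonomous part. The latter accounts for a return time that is only approximately constant.

We collect $\nu$ and any parameters of $q$ in a vector $\lambda$, which ranges over a compact set $\mathcal L$. These parameters may include the relative sizes of the forcing and the autonomous part. All constructions are made in a neighborhood of $\mathcal L$. Positive constants $C,\kappa$ are independent of $\delta$ and $\lambda$ and may change between lines. A prime denotes a derivative with respect to the phase difference.

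Let $R_n$ and $\mathcal T_n$ be the point and time of the $n$th return, and set $\psi_n=2\pi n-\Omega\mathcal T_n$. Then

$$R_{n+1}=P(R_n,\psi_n;\delta),\qquad \psi_{n+1}=\psi_n+\delta g(R_n,\psi_n;\delta),\tag{2}$$

where $P$ and $g$ are smooth and periodic in $\psi$. At $\delta=0$ we have $P=P_0$, and $g$ equals

$$g_0(R,\psi)=\nu+\int_0^{2\pi}\zeta(X(t))\cdot q(X(t),t-\psi)\,dt.$$

Here $X(t)$ is the unperturbed orbit from $R$, and $\zeta$ is the gradient of the phase that grows at unit rate from the section. Only the form (2) is used below. We study the limit points $v$ of $\psi_n/(n\delta)$. The corresponding mean frequency is $\Omega/(1-\delta v/2\pi)$.

For fixed $\psi$, define

$$b_0=\int g_0\,d\mu,\qquad a=\tfrac12\operatorname{Var}_\mu(g_0)+\sum_{i\ge1}\operatorname{Cov}_\mu(g_0\circ P_0^i,g_0),$$

$$H(\xi)=\lim_{n\to\infty}\frac1n\log\int\exp\Big(\xi\sum_{i<n}g_0\circ P_0^i\Big)d\mu .$$

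The function $H$ is analytic, with $H=b_0\xi+a\xi^2+\cdots$. The coefficient $a$ vanishes only if $g_0$ has the same average on all periodic orbits, and otherwise $\partial_\xi^2H>0$ everywhere [17]. Our second assumption is the following.

**(H2)** At every $(\psi,\lambda)$ where $b_0=0$, we have $a>0$.

When $a>0$, the function $h=H/\xi$ has $\partial_\xi h>0$. It increases from the infimum to the supremum of the periodic-orbit averages of $g_0$. Let $\Theta$ be the open set of $(\psi,\lambda)$ at which these averages take both signs. By (H2), $\Theta$ contains the zeros of $b_0$. On $\Theta$, the function $h$ has a unique zero $\xi_*(\psi,\lambda)$, which is smooth, and

$$A_*:=\int_0^1\partial_\xi h(t\xi_*)\,dt>0,\qquad \xi_*=-b_0/A_*.\tag{3}$$

In particular, $A_*=a$ where $b_0=0$.

### B. The noisy phase oscillator

For smooth periodic functions $A>0$ and $B$, consider the Itô equation

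$$d\psi=B(\psi)\,d\tau+\sqrt{2\delta A(\psi)}\,dw_\tau,\tag{4}$$

where $w_\tau$ is a Wiener process. Put $Y(\psi)=\int_0^\psi B/(\delta A)$. The mean velocity is [18]

$$V[A,B]=\frac{2\pi\delta\,(1-e^{-Y(2\pi)})}{\displaystyle\int_0^{2\pi}\!d\psi\int_{\psi-2\pi}^{\psi}\frac{e^{Y(y)-Y(\psi)}}{A(y)}\,dy}.\tag{5}$$

The inner integral, normalized to have mean one, is a positive periodic solution of

$$\delta Au'+Bu=c,\qquad c=V[A,B].\tag{6}$$

At a minimum of $u$ we have $Bu=c$. This gives the first of the bounds

$$|c|\le Cu,\qquad |\delta u'|\le Cu,\qquad u\le C/\delta.\tag{7}$$

The second follows from (6), and the third from the second and the normalization.

The stationary density $\rho$ of (4) satisfies $B\rho-\delta(A\rho)'=V/2\pi$. Hence every smooth periodic $f$ obeys

$$\int_0^{2\pi}\rho\,(\delta Af'+Bf)\,d\psi=\frac{V[A,B]}{2\pi}\int_0^{2\pi}f\,d\psi.\tag{8}$$

Applying this with drift $B+k$ and $f=u$ gives, for a constant $k>0$,

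$$0<V[A,B+k]-V[A,B]\le Ck/\delta.\tag{9}$$

### C. An exact Markov representation

It is useful to separate the two roles of $\delta$ in (2) by writing

$$\Phi(R,\psi)=\big(P(R,\psi;\delta_1),\ \psi+\delta_2\,g(R,\psi;\delta_1)\big).$$

The oscillator corresponds to $\delta_1=\delta_2=\delta$.

Let $s$ be an admissible past itinerary for the Markov partition, and let $sj$ be its extension by a symbol $j$. Each $s$ determines an unstable arc $I(s)$. The image $P_0I(s)$ is the union of the arcs $I(sj)$, which overlap only at endpoints.

We use three results of invariant manifold theory.

1. An $r$-normally hyperbolic lamination with compact leaves persists under $C^r$-small perturbations, with the same dynamics on the set of leaves. The leaves and their local center-unstable manifolds are uniformly $C^r$ [19, Secs. 6 and 7].
2. Consider a $C^r$ fiber contraction of rate $k$ over a base map whose inverse has derivative bounded by $L\ge1$. Its invariant section is $C^r$ if $kL^r<1$ [19, Sec. 3].
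3. Near a smooth partially hyperbolic attractor, the strong stable foliation is absolutely continuous [13].

Treat $\lambda,\delta_1,\delta_2$ as additional invariant variables, placed on a torus by a cutoff. The unperturbed map is $P_0\times\mathrm{id}$, which is $r$-normally hyperbolic for every $r$. We may therefore take $r$ as large as needed by shrinking the range of $\delta_1,\delta_2$.

By the first result, each circle $\{R\}\times\mathbb T$ with $R\in\Lambda$ continues to a closed curve, and these curves fill the perturbed attractor. The curves over $I(s)$ form a cylinder $Z(s)$ in a center-unstable manifold, and $\Phi Z(s)=\bigcup_jZ(sj)$.

Along center-unstable manifolds, in an adapted metric, $\Phi^{-1}$ expands by at most a factor close to one. The strong unstable line field is the invariant section of a uniform fiber contraction, so it is $C^r$ on these manifolds by the second result. Let $J$ be the expansion rate along this field. The Gibbs density on a strong unstable leaf is defined by

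$$\frac{\varrho(x)}{\varrho(y)}=\prod_{i\ge1}\frac{J(\Phi^{-i}y)}{J(\Phi^{-i}x)}.$$

Its logarithmic derivative $\eta$ along the leaf satisfies $\eta\circ\Phi=(\eta-\partial_u\log J)/J$. This is another uniform fiber contraction, so $\eta$ is also $C^r$.

Strong unstable leaves cut $Z(s)$ into arcs joining its two boundary curves. On each arc, $\psi$ varies by $O(\delta_2)$, because $\psi$ is conserved when $\delta_2=0$. Normalize $\varrho$ to a probability measure on the arc, and label the arc by the mean value $\theta$ of the lifted variable $\psi$. This label is $C^r$-close to the value of $\psi$ at an endpoint, so it is a valid coordinate. Call the measure $m_{s,\theta}$.

The map $\Phi$ sends an arc to a union of arcs, one in each $Z(sj)$, and transports Gibbs densities to Gibbs densities. Therefore

$$\Phi_*m_{s,\theta}=\sum_jp(sj,\theta)\,m_{sj,\;\theta+\delta_2\gamma(sj,\theta)}.\tag{10}$$

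The functions $p>0$ and $\gamma$ are periodic in $\theta$ and uniformly $C^r$ in $(\theta,\lambda,\delta_1,\delta_2)$.

They are also Hölder continuous in $s$. If two itineraries share their last $n$ symbols, normal contraction makes their cylinders and boundary curves exponentially close in $n$. The line field and $\log J$ are Hölder continuous on the attractor, so the arcs and their measures are exponentially close too. The inequality $\|f\|_{C^r}^2\le C\|f\|_{C^0}\|f\|_{C^{2r}}$ extends this estimate to derivatives. Thus $p$ and $\gamma$ are $C^r$ functions with values in a fixed Banach algebra $\mathcal B$ of Hölder functions of $s$. Their Taylor coefficients at $\delta=0$ are smooth.

By (10), the labels $(s_n,\theta_n)$ of an orbit drawn from $m_{s,\theta}$ form a Markov chain, with $\psi_n-\theta_n=O(\delta)$. Its transition operator is

$$KW(s,\theta)=\sum_jp(sj,\theta)\,W\big(sj,\theta+\delta\gamma(sj,\theta)\big).$$

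Suppose a bound on the limit points of $\theta_n/n$ holds almost surely from every initial state. By Fubini's theorem, it then holds for $\psi_n/n$ almost everywhere on each cylinder. These limit points are constant along strong stable leaves, and every orbit approaches the attractor. By the third result, the bound holds for Lebesgue-almost every $(R_0,\psi_0)\in U\times\mathbb T$.

When $\delta_1=0$, the $R$-dynamics is unperturbed. Then $p=p_0(sj)$ is independent of $\theta$, $\lambda$, and $\delta_2$. Write $\psi_n-\theta_n=\delta_2\ell_n+O(\delta_2^2)$ in this case. The offset $\ell_n$ is bounded and has mean zero on each arc. The value $\gamma_0$ of $\gamma$ at $\delta=0$ satisfies

$$\gamma_0(s_1,\theta)=g_0(R_0,\theta)+\ell_0-\ell_1.\tag{11}$$

For fixed $\theta$, set $K_\xi f(s)=\sum_jp_0(sj)e^{\xi\gamma_0(sj)}f(sj)$. By the Ruelle–Perron–Frobenius theorem [17], $K_\xi$ has a simple isolated leading eigenvalue on $\mathcal B$. By (11), this eigenvalue is $e^{H(\xi)}$. Let $\langle\cdot\rangle$ be the stationary average for $K_0$, so that $\langle\gamma_0\rangle=b_0$. Let $f_\xi$ be the leading eigenfunction with $\langle f_\xi\rangle=1$. It is analytic in $\xi$ and smooth in $(\theta,\lambda)$.

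### D. Construction of the coefficients

We seek a function $W$ that grows like $\theta$ and has an almost constant expected increment. Let $\Xi(\theta)$ and $M(\theta)>0$ be periodic functions to be determined. Let $(u,c)$ solve (6) with $A=1/M$ and $B=-\Xi/M$, so that

$$\delta u'=\Xi u+Mc.\tag{12}$$

With further periodic unknowns $w,z$ satisfying $\langle w\rangle=\langle z\rangle=0$, put

$$W(s,\theta)=\int_0^\theta u+\delta\,[\,w(s,\theta)u(\theta)+z(s,\theta)c\,].$$

The function $u$ can vary on the scale $\delta$, so we do not expand it. Instead, (12) gives exactly $u(\theta+\delta t)=E_1(t)u(\theta)+E_2(t)c$, where

$$E_1(t)=\exp\int_0^t\Xi(\theta+\delta y)\,dy,\qquad E_2(t)=E_1(t)\int_0^t\frac{M(\theta+\delta y)}{E_1(y)}\,dy.$$

Consequently,

$$(KW-W)/\delta=\mathcal R_1u+\mathcal R_2c,\tag{13}$$

$$\mathcal R_1=\sum_jp_j\Big[\int_0^{\gamma_j}E_1+E_1(\gamma_j)w_j\Big]-w,$$

$$\mathcal R_2=\sum_jp_j\Big[\int_0^{\gamma_j}E_2+E_2(\gamma_j)w_j+z_j\Big]-z.$$

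Here $p_j$ and $\gamma_j$ are evaluated at $(sj,\theta)$, while $w_j$ and $z_j$ are evaluated at $(sj,\theta+\delta\gamma_j)$.

Fix $N\ge1$ and $\sigma\in\{-1,0,1\}$. We take $\Xi,w,M,z$ to be polynomials of degree $N$ in $\delta$. Then $\mathcal R_1$ and $\mathcal R_2$ have regular Taylor expansions in $\delta$. For $k\ge1$, the unknowns of order $k$ enter the coefficient of $\delta^k$ only through the linearization of the expression at $\delta=0$, with no $\theta$-derivatives.

**Step 1: the equation for $(\Xi,w)$.** On $\Theta$ we require

$$\mathcal R_1=-\sigma\delta^N+O(\delta^{N+1}).\tag{14}$$

At $\delta=0$, write $\Xi=\xi$ and $w=(f_\xi-1)/\xi+\hat w$, with $\langle\hat w\rangle=0$. Quotients by $\xi$ are extended analytically to $\xi=0$. We find

$$\mathcal R_1=K_0\Big[\frac{e^{\xi\gamma_0}-1}{\xi}+e^{\xi\gamma_0}w\Big]-w=\frac{e^{H(\xi)}-1}{\xi}\,f_\xi+(K_\xi-1)\hat w.$$

This vanishes at $\xi=\xi_*$, $\hat w=0$. The linearization there is

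$$(d\xi,d\hat w)\mapsto \partial_\xi h(\xi_*)\,f_{\xi_*}\,d\xi+(K_{\xi_*}-1)\,d\hat w.$$

The operator $K_{\xi_*}$ has the simple isolated eigenvalue $1$, and $\langle f_{\xi_*}\rangle\ne0$. Hence $K_{\xi_*}-1$ maps the functions of mean zero isomorphically onto a complement of $f_{\xi_*}$. Since $\partial_\xi h>0$, the linearization is invertible, even where $\xi_*=0$. Equation (14) can therefore be solved order by order with smooth coefficients.

**Step 2: extension to the whole circle.** Choose a cutoff $0\le\chi_1\le1$, supported in $\Theta$ and equal to one near the zeros of $b_0$. Set

$$A_0=\chi_1A_*+1-\chi_1,\qquad \Xi_0=-b_0/A_0.$$

Multiply all other coefficients of $\Xi$ and $w$ by $\chi_1$. Choose a second cutoff $\chi_2$ that vanishes near the zeros of $b_0$ and equals one on a neighborhood of the closure of $\{\chi_1\ne1\}$. With $Q=\chi_2(\mathcal R_1+\sigma\delta^N)$, we have everywhere

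$$\mathcal R_1=-\sigma\delta^N+Q+O(\delta^{N+1}).\tag{15}$$

If $\Theta$ contains $\mathbb T\times\mathcal L$, we take $\chi_1=1$ and $\chi_2=0$, so that $Q=0$.

**Step 3: the equation for $(M,z)$.** Where $b_0\ne0$, there is a unique polynomial $\bar u=\sum_{k\le N}\delta^k\bar u_k$ with

$$\delta\bar u'=\Xi\bar u+M+O(\delta^{N+1}).$$

Its coefficient $\bar u_k$ contains $M_k$ only through the term $-M_k/\Xi_0$. The product $Q\bar u$ is defined on the whole circle, and we require

$$\mathcal R_2+Q\bar u=1+O(\delta^{N+1}).\tag{16}$$

At $\delta=0$, with $\xi=\Xi_0$,

$$\mathcal R_2=M K_0\Big[\frac{e^{\xi\gamma_0}-1-\xi\gamma_0}{\xi^2}+\frac{e^{\xi\gamma_0}-1}{\xi}\,w\Big]+(K_0-1)z.$$

Comparing with the expression in Step 1 gives $\langle\mathcal R_2\rangle=M(\langle\mathcal R_1\rangle-b_0)/\xi$. At this order $Q=\mathcal R_1$ and $\bar u=-M/\xi$. Thus

$$\langle\mathcal R_2+Q\bar u\rangle=-Mb_0/\xi=MA_0.$$

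This identity extends to the zeros of $b_0$ by continuity, because $\partial_\nu b_0=1$.

At each order, the average of (16) therefore determines $M_k$. We then obtain $z_k$ by inverting $K_0-1$ on functions of mean zero. In particular, $M_0=1/A_0>0$.

The choice $\sigma=0$ defines formal series, independent of $N$:

$$1/M=\sum_k\delta^kA_k,\qquad -\Xi/M=\sum_k\delta^kB_k,\qquad B_0=b_0.\tag{17}$$

The choices $\sigma=\pm1$ change only the terms of order $N$ and higher.

### E. Bounds on the frequency

Take $\sigma=\pm1$, and denote the corresponding solution of (12) by $(u,c^\sigma)$. Equations (7), (13), (15), and (16) give

$$(KW-W)/\delta=c^\sigma-\sigma\delta^Nu+Q\,(u-c^\sigma\bar u)+O(\delta^{N+1})\,u.\tag{18}$$

We first estimate $e=u-c^\sigma\bar u$ on the support of $\chi_2$. There is a fixed $d>0$ such that $|\Xi|\ge d$ on the interval of radius $d$ about each point of this support. On that interval,

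$$\delta e'=\Xi e+O(\delta^{N+1})\,c^\sigma.$$

Integrate from the left endpoint if $\Xi<0$, and from the right endpoint if $\Xi>0$. By (7), the value at the center satisfies

$$|e|\le C\delta^{N+1}u+C\delta^{-1}e^{-d^2/\delta}.$$

Since $u>0$ and $Q$ is bounded, the term $\sigma\delta^Nu$ in (18) dominates all errors proportional to $u$. For small $\delta$ we obtain, at every state,

$$\sigma(KW-W)/\delta\le\sigma c^\sigma+e^{-\kappa/\delta}.\tag{19}$$

The exponential term is absent if $Q=0$.

For fixed $\delta$, the sequence

$$W(s_n,\theta_n)-\sum_{i<n}(KW-W)(s_i,\theta_i)$$

is a martingale with bounded increments, so it is almost surely $o(n)$. Also $W-\theta$ is bounded, because $u$ has mean one. Hence (19) gives

$$c^--e^{-\kappa/\delta}\le v\le c^++e^{-\kappa/\delta}.$$

Finally, let $A$ and $B$ be the series (17) truncated before order $N$. By (7) and (12),

$$\delta Au'+Bu=c^\sigma+O(\delta^N)\,u.$$

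For large $C$, this implies $\delta Au'+(B+C\delta^N)u\ge c^+$ when $\sigma=1$. Equation (8) then yields $c^+\le V[A,B+C\delta^N]$. In the same way, $c^-\ge V[A,B-C\delta^N]$. Together with Sec. II C, this proves the main result.

> **Theorem.** Assume (H1) and (H2), fix $N\ge1$, and set $A=\sum_{k<N}\delta^kA_k$ and $B=\sum_{k<N}\delta^kB_k$. There are $C,\kappa,\delta_0>0$ with the following property. For $0<\delta<\delta_0$, every $\lambda\in\mathcal L$, and Lebesgue-almost every initial condition in $U\times\mathbb T$, each limit point $v$ of $\psi_n/(n\delta)$ satisfies
> $$V[A,B-C\delta^N]-e^{-\kappa/\delta}\le v\le V[A,B+C\delta^N]+e^{-\kappa/\delta}.\tag{20}$$
> If $\Theta$ contains $\mathbb T\times\mathcal L$, the exponential terms can be omitted.

By (9), it follows that $|v-V[A,B]|\le C\delta^{N-1}$ uniformly in the detuning. Up to exponentially small terms, replacing the chaotic oscillator by (4) costs no more than an $O(\delta^N)$ shift of the drift.

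### F. The first correction to the drift

Let $\mu_{\psi,\delta}$ be the natural measure of the frozen map $P(\cdot,\psi;\delta)$, and define

$$b(\psi;\delta)=\int g(R,\psi;\delta)\,d\mu_{\psi,\delta}(R).$$

This is the average on which the MAPO model is based, taken with the exact return map and return time. Also define

$$D(\psi)=\sum_{i\ge1}\operatorname{Cov}_\mu(g_0'\circ P_0^i,\,g_0).$$

We show that

$$B_1=\partial_\delta b|_{\delta=0}+D+\Big(A_0-a-\frac{b_0^2}{2}\Big)\frac{b_0'}{b_0}.\tag{21}$$

The last term is smooth, since $A_0=a$ on the regular level set $b_0=0$.

Take $\sigma=0$ and $N\ge2$, and work where $b_0\ne0$. Equations (13), (15), and (16) show that $\bar W=\int\bar u+\delta(w\bar u+z)$ satisfies $K\bar W-\bar W=\delta+O(\delta^3)$. At order $\delta$ this gives

$$\bar u_0=1/b_0,\qquad w_0\bar u_0+z_0=\bar u_0\Gamma,\qquad \Gamma=\sum_{i\ge1}(K_0^i\gamma_0-b_0).$$

At order $\delta^2$, averaging gives

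$$b_0\bar u_1+b_1\bar u_0+(a+b_0^2/2)\,\bar u_0'=0.\tag{22}$$

Here we used $\langle\gamma_0^2/2+\gamma_0\Gamma\rangle=a+b_0^2/2$, and

$$b_1=\Big\langle\sum_j(\partial_{\delta_1}p)(sj)\,(\gamma_0+\Gamma)(sj)+\partial_{\delta_1}\gamma\Big\rangle+\langle\partial_{\delta_2}\gamma\rangle+\langle\gamma_0\Gamma'\rangle.$$

The first average is the $\delta_1$-derivative of the stationary mean of $\gamma$ at $\delta_2=0$. Our choice of the label $\theta$ gives $\sum_jp_j\gamma_j=\int g\,dm_{s,\theta}$, so that stationary mean is $b$. The same identity shows that the second average is $\operatorname{Cov}(\ell_0,g_0'(R_0))$. By (11), the third is

$$\sum_{i\ge1}\operatorname{Cov}\big(g_0(R_0)+\ell_0-\ell_1,\;g_0'(R_i)\big)=D-\operatorname{Cov}(\ell_0,g_0'(R_0)),$$

where the terms containing $\ell$ telescope by stationarity and mixing. Thus $b_1=\partial_\delta b+D$.

On the other hand, $\delta A\bar u'+B\bar u=1+O(\delta^2)$ gives $b_0\bar u_1+B_1\bar u_0+A_0\bar u_0'=0$. Subtracting (22) proves (21), and continuity covers the zeros of $b_0$.

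## III. Analytical Examples

We now apply the theorem to two situations and compare it with deterministic averaging.

### A. The Arnold tongue and its edge

Suppose first that $b_0$ takes both signs. If $Y(2\pi)\ge0$, the numerator of (5) is at most $2\pi\delta$. An interval on which $b_0<0$ makes the denominator exponentially large. The case $Y(2\pi)<0$ follows by reflecting $\psi$. Hence

$$|v|\le e^{-\kappa/\delta},$$

locally uniformly in this parameter region.

If $b_0$ has no zero, apply (8) with $f=\bar u$. This gives the full asymptotic expansion $v=2\pi/\int_0^{2\pi}\bar u+O(\delta^N)$. Integrating (22) by parts yields

$$v=2\pi\left[\int_0^{2\pi}\frac{d\psi}{b+\delta(D-a'/2)}\right]^{-1}+O(\delta^2).\tag{23}$$

These two statements justify the MAPO tongue and frequency at leading order. Equation (23) also shows that the response of the natural measure is accompanied by a fluctuation term of the same order.

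Now consider the edge. Write $b_0=\nu-\nu_c+G(\psi)$, where $G\ge0$ has a single zero $\psi_c$ and $G''(\psi_c)=2\beta>0$. Let $a_c=a(\psi_c)$, and keep

$$\Delta=\frac{\nu-\nu_c}{(\delta a_c)^{2/3}\beta^{1/3}}$$

fixed as $\delta\to0$. We use (20) with $N=1$. The shift $C\delta$ changes $\Delta$ only by $O(\delta^{1/3})$.

In (5), put $\psi=\psi_c+Lx$ and $y=\psi-Lt$, where $L=(\delta a_c/\beta)^{1/3}$ and $|\psi-\psi_c|\le\pi$. The exponent converges to

$$-\Delta t-t^3/12-t(x-t/2)^2.$$

It is bounded above by $Ct-t(t^2+x^2)/C$, because $G$ is bounded below by a multiple of the squared distance to $\psi_c$ on the circle. Dominated convergence applies. Integrating over $x$ and using

$$\mathrm{Ai}^2(-\Delta)+\mathrm{Bi}^2(-\Delta)=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{-\Delta t-t^3/12}\,dt,$$

we obtain

$$v=\frac{2}{\pi}\,\frac{(\delta a_c\beta^2)^{1/3}}{\mathrm{Ai}^2(-\Delta)+\mathrm{Bi}^2(-\Delta)}\,\big(1+o(1)\big).\tag{24}$$

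The scaling function is the classical one for a noisy saddle-node [20], whose connection with CPS is discussed in Ref. [21]. Here it is derived for the deterministic oscillator.

Any deterministic phase equation with drift $b_0+O(\delta)$ gives $v=O(\delta^{1/2})$ at $\Delta=0$, and $v=0$ for $\Delta<0$ and small $\delta$. Its error at the edge is therefore of exact order $\delta^{1/3}$. In particular, the response of the natural measure moves the edge by $O(\delta)$ in $\nu$, while fluctuations spread it over the larger width $\delta^{2/3}$.

### B. A solenoid oscillator without a plateau

Consider a solid torus with coordinates $x\in\mathbb T$ and $y\in\mathbb C$, $|y|<1$. We specify an oscillator by the return time $2\pi-\delta\cos x$ and the return map

$$P(x,y,\psi;\delta)=\Big(2x+\delta\alpha\sin(2x-\psi),\ \ \frac y4+\frac{e^{ix}}2\Big),\qquad\alpha>0.$$

The unperturbed attractor is the Smale–Williams solenoid. The forcing acts only on a non-phase variable, so any locking must arise through the response of the natural measure.

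Here $g_0=\nu+\cos x$. The functions $\cos2^ix$ are uncorrelated, so $b_0=\nu$, $a=1/4$, and $D=0$. Both hypotheses hold.

The frozen $x$-map is the doubling map followed by $x\mapsto x+\delta\alpha\sin(x-\psi)$. The transfer operator of the doubling map annihilates $\cos(x-\psi)$. The invariant density, relative to the uniform measure, is therefore

$$1-\delta\alpha\cos(x-\psi)+O(\delta^2).$$

With $\nu=\delta\hat\nu$ and $\hat\nu$ bounded, this gives

$$b=\delta\Big(\hat\nu-\frac\alpha2\cos\psi\Big)+O(\delta^2).$$

Averaging over the natural measure thus predicts the plateau $v=0$ for $|\hat\nu|<\alpha/2$.

By (3) and (21), however, $A=1/4+O(\delta)$ and $B=b+O(\delta^2)$. The drift and the diffusion in (4) are of the same order. We apply (20) with $N=2$. Since $Y$ is now bounded, the shift $C\delta^2$ changes (5) by $O(\delta^2)$. Stratonovich's evaluation of (5) for a sinusoidal drift [18] gives

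$$v=\delta\,\frac{\sinh4\pi\hat\nu}{4\pi\,|I_{4i\hat\nu}(2\alpha)|^2}+O(\delta^2),\tag{25}$$

where $I$ is the modified Bessel function. The leading term is strictly increasing in $\hat\nu$, by (9), and vanishes only at $\hat\nu=0$. The predicted plateau is therefore absent at the scale on which it is predicted.

## IV. Conclusion

We have shown that a weakly forced, phase-coherent hyperbolic oscillator has the same long-time frequency as a one-dimensional noisy phase oscillator, to every order and uniformly in the detuning. The coefficients follow from the linear recursion of Sec. II D, which inverts only operators of the unperturbed attractor. Once they are known, the frequency is a quadrature.

For these oscillators, the result settles the accuracy of the MAPO picture. Its leading term is correct. Its natural-measure correction is one part of the next term, Eq. (21). Near the edge of the tongue, or when the first-order coupling vanishes, the fluctuations that it discards contribute at leading order.

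The theorem has limits. It concerns the mean frequency under external forcing, and its constants are not explicit. It also requires (H1), so it does not cover the deterministic Rössler and Lorenz oscillators studied in Ref. [6], whose periodic windows destroy the smooth dependence used in Sec. II C. Extending the description to such attractors, and to mutually coupled oscillators, remains open.
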